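# Shock-fronted travelling waves are unstable under viscous relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For non-monotone $P$ and bistable $g$, the equation $u_t=(P(u)+\varepsilon u_t)_{xx}+g(u)$ has travelling fronts that converge to a shock as $\varepsilon\to0$. These fronts have been reported to be spectrally stable, and their nonlinear stability has remained open. We prove that they are spectrally and nonlinearly unstable for all small $\varepsilon>0$. The instability comes from a complex pair of eigenvalues with real part of order $\varepsilon^{-3/4}$, whose leading term we determine. The same holds for moving phase interfaces when $g\equiv0$. The proof extends the gluing construction of Berti, Corli and Malaguti from the profile equation to the eigenvalue problem.

## 1. Introduction

We study the viscous regularisation [11, 12] of a forward–backward diffusion equation,
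$$u_t=(P(u)+\varepsilon u_t)_{xx}+g(u),\qquad x\in\mathbb R. \tag{1}$$
Here $P,g\in C^\infty(\mathbb R)$ and $D=P'$. We assume:

**(P)** There are $0<\alpha<\beta<\omega<1$ such that $D>0$ on $[0,\alpha)\cup(\beta,1]$, $D<0$ on $(\alpha,\beta)$, $P(\omega)=P(\alpha)$, and $\theta:=-P''(\alpha)/2>0$.

**(g)** $g(0)=g(1)=0$, $g'(0)<0$, $g'(1)<0$, and for some $\gamma\in(0,1)$ we have $g<0$ on $(0,\gamma)$ and $g>0$ on $(\gamma,1)$.

The standard example, which comes from a model of biological invasion, is
$$D(u)=6\left(u-\tfrac7{12}\right)\left(u-\tfrac34\right),\qquad g(u)=5u(1-u)\left(u-\tfrac15\right),\qquad \omega=\tfrac56. \tag{2}$$

### Previous results

Li, van Heijster, Simpson and Wechselberger [8] constructed fronts for (2) by geometric singular perturbation theory, starting from a numerically computed singular orbit. As $\varepsilon\to0$ these fronts develop a jump between $\alpha$ and $\omega$.

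Berti, Corli and Malaguti [1] classified the shock fronts at $\varepsilon=0$ for general $P,g$ with $\alpha<\gamma<\beta$. The front jumping between $\alpha$ and $\omega$ has the least speed in their family. They do not study stability or the regularised equation.

The strongest stability result for (1) known to us is due to Lizarraga and Marangell [9]. For (2), they show that the essential spectrum is stable, and that any *fixed* contour in the right half-plane encloses no unstable eigenvalue once $\varepsilon$ is small. They conclude that the fronts are spectrally stable. Nonlinear stability remained open. The obstacle identified in [2, 10], which treat regularisations with a fourth-order term, is that the linearisation of (1) is not sectorial.

For $g\equiv0$ and trilinear $P$, Geldhauser, Herrmann and Janßen [3] proved existence and uniqueness of monotone travelling interfaces. Herrmann and Niethammer [6] proved instability of interfaces in a different, mean-field model with a piecewise affine nonlinearity.

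### Results

Put $u=U(s)$ with $s=x+ct$ and $c>0$. Then (1) becomes
$$\varepsilon cU'=V-P(U),\qquad V'=W+cU,\qquad W'=-g(U). \tag{3}$$
A *front* is an orbit from $(0,P(0),0)$ to $(1,P(1),-c)$. We call it *monotone* if $U'>0$ and $V'>0$.

Let $\tilde P=P(\alpha)$ on $[\alpha,\omega]$ and $\tilde P=P$ elsewhere, and put $G(u)=\int_0^ug\tilde P'$. Consider the integral equation (cf. [4])
$$Y(u)^2=2c\int_0^uY-2G(u). \tag{$E_c$}$$
We assume that the limiting shock front exists and has positive speed:

**(S)** For some $c_0>0$, equation $(E_{c_0})$ has a solution $Z\in C[0,1]$ with $Z>0$ on $(0,1)$ and $Z(1)=0$.

Outside the jump, $Z$ is the flux $P(U)'$ as a function of $U$. On $[\alpha,\omega]$ it has slope $c_0$, which is the Rankine–Hugoniot condition of [1]. In Section 7 we verify (S) for the example (2), and whenever $\gamma<\omega$ and $G(\alpha)<0<G(1)$.

A *shock family* is a family of fronts $(U_\varepsilon,c_\varepsilon)$, with $\varepsilon\to0$, such that $c_\varepsilon\to c_0$ and the orbits converge in Hausdorff distance to
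$$\{(u,\tilde P(u),Z(u)-c_0u):0\le u\le1\}.$$
The waves of [8, 9] form such a family. The linearisation in the moving frame is the operator
$$\mathcal Lu=-cu'+(1-\varepsilon\partial_s^2)^{-1}\big[(D(U)u)''+g'(U)u\big]$$
on $L^2(\mathbb R)$, with domain $H^1(\mathbb R)$.

Put
$$b_0=Z(\alpha),\qquad k=2\sqrt{\theta b_0},\qquad A=2\theta c_0(\omega-\alpha).$$
Let $m(\Lambda)=\phi'(0)$, where $\phi$ is the finite-energy solution (Section 4) of
$$\phi''=q_\Lambda\phi\ \text{ on }(-\infty,0],\qquad\phi(0)=1,\qquad q_\Lambda(y)=\frac{\Lambda}{\Lambda+k\sqrt{|y|}}. \tag{4}$$

**Theorem 1.** *Assume (P), (g) and (S).*

*(a) Monotone fronts exist for all small $\varepsilon$. Every family of monotone fronts with $\varepsilon\to0$ is a shock family.*

*(b) The function $m(\Lambda)+A\Lambda^{-2}$ has exactly two zeros $\Lambda_0,\bar\Lambda_0$ in $\operatorname{Re}\Lambda>0$. They are simple, and $\pi/3<\arg\Lambda_0<\pi/2$.*

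*(c) For every shock family and all small $\varepsilon$, the operator $\mathcal L$ has eigenvalues $\lambda_\varepsilon,\bar\lambda_\varepsilon$ with*
$$\lambda_\varepsilon=\varepsilon^{-3/4}\big(\Lambda_0+o(1)\big).$$
*For each compact $K\subset\{\operatorname{Re}\Lambda>0\}$ and small $\varepsilon$, it has no other eigenvalue in $\varepsilon^{-3/4}K$.*

*(d) These fronts are orbitally unstable. Let $\mathcal X$ be $C_0(\mathbb R)$ or $H^l(\mathbb R)$ with $l\ge1$ an integer. For each small $\varepsilon$ there is $\eta>0$ such that solutions of (1) with $\|u(\cdot,0)-U_\varepsilon\|_{\mathcal X}$ arbitrarily small can be found for which*
$$\inf_{a\in\mathbb R}\|u(\cdot,t)-U_\varepsilon(\cdot+a)\|_{\mathcal X}\ge\eta\quad\text{at some time }t>0.$$

The nonlinear stability problem therefore has a negative answer. Theorem 1 is compatible with the fixed-contour result of [9], because $\lambda_\varepsilon$ leaves every bounded set. It shows that the conclusion of spectral stability drawn from that result is false.

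**Theorem 2.** *Let $g\equiv0$. Assume (P), and that $D$ is positive on $(\beta,\infty)$ and constant near $+\infty$. For each $c_0>0$ and $\varepsilon>0$, equation (1) has an increasing wave $U_\varepsilon(x+c_0t)$ with $U_\varepsilon(-\infty)=0$ and $U_\varepsilon(+\infty)=\infty$. For fixed $c_0$, conclusions (b)–(d) hold for these waves, with $b_0=c_0\alpha$.*

We do not quantify how small $\varepsilon$ must be, and we do not exclude further unstable eigenvalues at other scales.

### Method

The idea of [1] is to solve a first-order equation on each side of the jump and then impose two jump conditions, one on the potential and one on the flux. This leaves a scalar matching function, whose zero is found by the intermediate value theorem.

We apply this to the eigenvalue problem. The first-order equations become Riccati equations, and the perturbed potential is again continuous across the jump to leading order. The new feature is that the mass in the shock layer responds to the potential with a delay, caused by the slow passage past the fold $u=\alpha$. At frequencies of order $\varepsilon^{-3/4}$ this produces the flux jump $A\Lambda^{-2}$. The argument principle then replaces the intermediate value theorem.

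**Notation.** The positive constants $C,\kappa$ are independent of $\varepsilon$ and may change from line to line. We write $a\asymp a'$ for $\kappa a\le a'\le Ca$. Along a solution of (3) we put $b=V'$ and $R=V-P(U)=\varepsilon cU'$, so that
$$R'=b-\frac{D(U)}{\varepsilon c}R,\qquad b'=cU'-g(U). \tag{5}$$

## 2. Existence: proof of Theorem 1(a)

**Lemma 3.** *Let $0\le c_1\le c_2$, and let $Y_i\ge0$ be continuous solutions of $(E_{c_i})$ on $[0,u_1]\subset[0,1]$. If $c_1<c_2$, then $Y_1<Y_2$ on $(0,u_1]$. If $c_1=c_2$ and $Y_1>0$ on $(0,u_1)$, then $Y_1=Y_2$.*

*Proof.* For small $u>0$ we have $G<0$. Hence $Y_i>0$ there, and
$$(Y_2-Y_1)'=c_2-c_1-\frac{|Dg|}{Y_1Y_2}(Y_2-Y_1).$$
Since $Y_2-Y_1$ vanishes at $0$, it has the sign of $c_2-c_1$ for small $u>0$. Strict inequality persists because $Y_2^2-Y_1^2=2\int_0^u(c_2Y_2-c_1Y_1)$. Equality persists by uniqueness for $Y'=c-G'/Y$ in $Y>0$. ∎

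At either end state, the characteristic equation of (3) is $\varepsilon c\mu^3+D\mu^2-c\mu+g'=0$. It has one positive root. The other two roots have negative sum and positive product, and hence negative real parts. On one branch of the unstable manifold of $(0,P(0),0)$, both $U'$ and $b$ are initially positive.

Follow this branch on the maximal interval $(-\infty,T)$ where $b>0$ and $U<1$. By (5), $R>0$ there, and also at $T$ if $T$ is finite. So $b$ and $V$ are functions of $u=U\in[0,\bar u)$, where $\bar u=U(T-)$, and
$$\frac{dV}{du}=\frac{\varepsilon cb}{V-P},\qquad b(u)^2=2I(u)-2\int_0^ug\,dV,\qquad I(u):=c\int_0^ub .$$

The function $\tilde P$ is the running maximum of $P$ on $[0,1]$. Since $V$ increases and $V\ge P$, the difference $e=V-\tilde P$ satisfies $0\le e\le V-P$. Therefore $d(e^2)/du\le2\varepsilon cb$. Integrating $\int g\,de$ by parts, we obtain
$$0\le V-\tilde P\le\sqrt{2\varepsilon I},\qquad b^2=2I-2G+O\big(\sqrt{\varepsilon I}\big). \tag{6}$$

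For bounded $c$, (6) bounds $b$ and $V$ uniformly. If $T=\infty$, then $U$ and $V$ converge while $W$ and $b'$ stay bounded. This forces $g(\bar u)=0$ and $b\to0$. In all cases, therefore, $b(\bar u)=0$ or $\bar u=1$. Also $\bar u\ge\gamma$, since $b'>0$ while $U<\gamma$.

By (6), $b^2$ is within $O(\sqrt\varepsilon)$ of a uniformly Lipschitz function of $u$. This gives the following compactness property.

(∗) *If $\varepsilon\to0$ and $c\to\bar c\ge0$, then along a subsequence $\bar u\to u_\infty\in[\gamma,1]$, and $b$, extended by a constant beyond $\bar u$, converges uniformly. Its limit $Y\ge0$ solves $(E_{\bar c})$ on $[0,u_\infty]$.*

**Monotone fronts form shock families.** A monotone front has $\bar u=1$ and $b(1)=0$, so (6) gives $I(1)\le C$. Then $b^2\ge-2G-C\sqrt\varepsilon$, whence $\int_0^1b\ge\kappa$ and $c\le C$. Every limit in (∗) has $Y(1)=0=Z(1)$. Lemma 3 gives $\bar c=c_0$ and $Y=Z$. Together with (6), this proves convergence of the orbits.

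**Existence.** Fix $u_1\in(\max\{\omega,\gamma\},1)$. By (∗) and Lemma 3, there is $\eta\in(0,c_0)$ such that $\bar u>u_1$ whenever $|c-c_0|\le\eta$ and $\varepsilon\le\eta$. Otherwise $Z$ would vanish in $[\gamma,u_1]$. In this interval of speeds define the disjoint sets
$$\mathcal O=\{c:T<\infty,\ U(T)=1\},\qquad\mathcal U=\{c:T<\infty,\ U(T)<1\}.$$

For small $\varepsilon$ we have $c_0+\eta\in\mathcal O$, because $b(\bar u)=0$ would in the limit contradict $Y>Z$. Likewise $c_0-\eta\in\mathcal U$, because $\bar u=1$ would in the limit give $Y(1)<Z(1)=0$, and $g$ has no zero in $(u_1,1)$.

For $c\in\mathcal O$ we have $b'(T)=cU'(T)>0$, which forces $b(T)>0$. For $c\in\mathcal U$ we have $b(T)=0$ and
$$b''(T)=-(D/\varepsilon+g')U'(T)<0,$$
which forces $b'(T)<0$. Both exits are thus transversal, and both sets are relatively open.

By connectedness, $T=\infty$ for some $c$. Then $g(\bar u)=0$ and $\bar u>u_1$, so $\bar u=1$. This orbit is a monotone front. ∎

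## 3. The profile near the fold

Fix a shock family and put
$$\delta=\varepsilon^{1/4},\qquad d(s)=D(U(s)),\qquad f(s)=g'(U(s)).$$
The functions $d,f$ are uniformly bounded and converge exponentially as $s\to\pm\infty$. Translate so that $U$ first equals $\alpha$ at $s=0$. Let $s_*$ be the first time at which $U=\beta$, and put $\tau(s)=s_*-s$.

The scalings for passage through a fold are classical (see [7]). We prove the estimates we need directly.

**Lemma 4.** *As $\varepsilon\to0$, the following hold.*

*(i) On $(-\infty,0]$ we have $d\ge0$ and $|d'|\le C\delta^{-4/3}$. For each $y\le0$, $\delta^{-1}d(\delta^2y)\to k\sqrt{|y|}$.*

*(ii) We have $s_*\asymp\delta^{8/3}$. On $[0,s_*]$ we have $b\asymp1$ and $R\asymp\varepsilon^2/(\tau+\varepsilon)^2$. If $\tau(s)/\delta^3\to\zeta\in(0,\infty)$, then $\delta^2/R(s)\to\theta\zeta^2/c_0^2$.*

*(iii) $U(s_*+\varepsilon\xi)\to U_*(\xi)$ in $C^1_{\rm loc}[0,\infty)$, where*
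$$c_0U_*'=P(\alpha)-P(U_*),\qquad U_*(0)=\beta,\qquad U_*(\infty)=\omega.$$
*Moreover $d\ge0$ on $[s_*,\infty)$, and $d\ge\kappa$ on $[s_*+\varepsilon,\infty)$.*

*Proof.* Extend $Z$ by zero. Uniformly along the orbit, $U$ is within $o(1)$ of $[0,1]$, $V=\tilde P(U)+o(1)$, and $b=Z(U)+o(1)$.

Until $U$ first reaches $\alpha/2$ we have $d\ge\kappa$, so $|R|\le C\varepsilon$ by (5). At that time $R\ge0$. Fix $\omega<\omega''<\omega'<1$. Since $b\asymp1$ when $U\in[\alpha/2,\omega']$, (5) shows that $U$ then increases strictly until it reaches $\omega'$.

Whenever $V=P(\omega'')$, we have $U=\omega''+o(1)$ and hence $V'>0$. So after $U$ reaches $\omega'$, the inequality $V>P(\omega'')$ persists, and $U$ stays above $\omega$.

(i) Put $X=U-\alpha$. For $X\in[-\alpha/2,0]$ we have $d\asymp|X|$ and
$$\frac{d}{dX}\frac{R^2}2=\varepsilon cb-D(U)R .$$
For $X\le-\varepsilon^{1/3}$, the right side is negative when $R>C\varepsilon^{2/3}$. For $-\varepsilon^{1/3}\le X\le0$, it is at most $C\varepsilon$, and it is at least $\kappa\varepsilon$ when $R/\varepsilon^{2/3}$ is below a small constant. Consequently
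$$|R|\le C\varepsilon^{2/3}\ \text{ on }(-\infty,0],\qquad R(0)\asymp\varepsilon^{2/3}.$$
Thus $U'$, $d'$ and $b'$ are $O(\varepsilon^{-1/3})$ on $(-\infty,0]$.

For fixed $y<0$ it follows that $b=b_0+o(1)$ on $[\delta^2y,0]$. Since $P(U)=V-R$,
$$P(\alpha)-P(U(\delta^2y))=\delta^2\big(b_0|y|+o(1)\big).$$
Hence $\theta X^2\sim\delta^2b_0|y|$, and $d\sim2\theta|X|\sim\delta k\sqrt{|y|}$.

(ii) On $[0,s_*]$ write
$$R=\Pi(X)+\big(V-P(\alpha)\big),\qquad \Pi(X):=P(\alpha)-P(\alpha+X)\asymp X^2 .$$
The term $V-P(\alpha)$ increases from $R(0)$, so $R\ge\kappa(\varepsilon^{1/3}+X)^2$. The formula
$$\tau=\varepsilon c\int_X^{\beta-\alpha}\frac{dX'}{R} \tag{7}$$
then gives $s_*\le C\varepsilon^{2/3}$. Therefore $V-P(\alpha)\asymp\varepsilon^{2/3}$ and $R\asymp(\varepsilon^{1/3}+X)^2$. Using (7) again, $\tau+\varepsilon\asymp\varepsilon/(\varepsilon^{1/3}+X)$. This proves the two-sided bounds.

If $\tau/\delta^3\to\zeta$, then $X\asymp\delta\gg\varepsilon^{1/3}$. So $R\sim\Pi$ uniformly on the range of integration in (7). Thus $\tau\sim\varepsilon c_0/(\theta X)$, and $R\sim\theta X^2\sim\delta^2c_0^2/(\theta\zeta^2)$.

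(iii) For bounded $\xi$ we have $V(s_*+\varepsilon\xi)\to P(\alpha)$, so the convergence follows from (3). By the start of the proof, $U\ge\beta$ after $s_*$, and $U\ge\min\{U(s_*+\varepsilon),\omega\}$ after $s_*+\varepsilon$. Finally, $U(s_*+\varepsilon)\to U_*(1)>\beta$. ∎

## 4. The limiting matching function: proof of Theorem 1(b)

Let $\mathcal H$ be the Hilbert space of functions on $(-\infty,0]$ with
$$\|\phi\|_{\mathcal H}^2=\int_{-\infty}^0\Big(|\phi'|^2+\frac{|\phi|^2}{1+\sqrt{|y|}}\Big)dy<\infty .$$
Multiplying by cut-offs shows that functions of bounded support are dense in $\mathcal H$.

For $\Lambda\notin(-\infty,0]$, the argument of $q_\Lambda$ lies between $0$ and $\arg\Lambda$, and $|q_\Lambda|$ is comparable to $(1+\sqrt{|y|})^{-1}$. The form $\int(\phi'\bar\chi'+q_\Lambda\phi\bar\chi)$ is therefore bounded, analytic in $\Lambda$, and coercive after multiplication by $e^{-i(\arg\Lambda)/2}$. By the Lax–Milgram theorem, (4) has a unique solution $\phi\in\mathcal H$. The function $m$ is analytic, $m(\bar\Lambda)=\overline{m(\Lambda)}$, and
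$$m(\Lambda)=\int_{-\infty}^0\big(|\phi'|^2+q_\Lambda|\phi|^2\big)dy .$$
In particular $m>0$ for $\Lambda>0$, and
$$0<\arg m(\Lambda)<\arg\Lambda\qquad\text{if }0<\arg\Lambda\le\pi/2. \tag{8}$$

Now let $\operatorname{Re}\Lambda\ge0$ and $\Lambda\ne0$. Then $\|\phi'\|_{L^2}^2\le|m|$, so $|\phi(y)|\le1+\sqrt{|m||y|}$. Testing (4) with $e^y$ gives
$$m-1=\int_{-\infty}^0(q_\Lambda-1)\phi\,e^y\,dy,\qquad|q_\Lambda-1|\le\min\{1,k\sqrt{|y|}/|\Lambda|\}.$$
Hence $m$ is bounded on this half-plane, and $m\to1$ as $|\Lambda|\to\infty$.

Follow the argument of $\Lambda^2m(\Lambda)+A$ anticlockwise around the boundary of $\{r<|\Lambda|<1/r,\ 0<\arg\Lambda<\pi/2\}$, with $r$ small.

- On the real segment, the function is positive.
- On the large arc it equals $\Lambda^2(1+o(1))$, so its argument goes from $0$ to $\pi+o(1)$.
- On the imaginary segment its imaginary part is $-|\Lambda|^2\operatorname{Im}m<0$, so its argument stays in $(\pi,2\pi)$.
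- On the small arc it is close to $A>0$, so its argument ends at $2\pi$.

There is thus exactly one zero $\Lambda_0$ in the open first quadrant, and it is simple. It satisfies $2\arg\Lambda_0+\arg m(\Lambda_0)=\pi$, so (8) gives $\arg\Lambda_0>\pi/3$. Conjugation accounts for the fourth quadrant. ∎

## 5. Gluing the eigenvalue problem: proof of Theorem 1(c)

Put $v=du+\varepsilon(\lambda u+cu')$ and $w=v'-cu$. The equation $\mathcal Lu=\lambda u$ becomes
$$\varepsilon cu'=v-(d+\varepsilon\lambda)u,\qquad v'=w+cu,\qquad w'=(\lambda-f)u. \tag{9}$$

Let $\lambda=\delta^{-3}\Lambda$, with $\Lambda$ in a compact set $K\subset\{\operatorname{Re}\Lambda>0\}$. Constants may now depend on $K$. To prove uniform convergence on $K$, we take limits along arbitrary sequences on which $\varepsilon\to0$ and $\Lambda$ converges. Choose $\Theta<\pi/2$ so that $K$ lies in the interior of the closed convex cone $\Sigma=\{|\arg z|\le\Theta\}\cup\{0\}$.

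Write $d_\pm>0$ and $f_\pm$ for the limits at $\pm\infty$. The limiting characteristic equations of (9) are
$$\mu^2(d_\pm+\varepsilon\lambda+\varepsilon c\mu)=\lambda-f_\pm+c\mu .$$
Rescaling $\mu$ by $\delta^{-3/2}$ shows that two roots are asymptotic to the two square roots of $\lambda/d_\pm$. By the sum of the roots, the third is asymptotic to $-d_\pm/(\varepsilon c)$. So at each end there is one simple root $\mu_\pm=O(\delta^{-3/2})$ with positive real part, and the other two have negative real part.

We use a standard fact about linear systems with exponentially converging coefficients [13, §1]. If the limiting eigenvalues of largest real part, $\mu_\pm$, are unique and simple, then:

- there is a solution asymptotic to $e^{\mu_-s}$ times an eigenvector as $s\to-\infty$;
- there is an adjoint solution $\psi$ asymptotic to $e^{-\mu_+s}$ times a left eigenvector as $s\to+\infty$;
- both depend analytically on $\lambda$, locally.

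From now on $(u,v,w)$ denotes the first solution. It spans the solutions of (9) that decay at $-\infty$. The solutions that decay at $+\infty$ form a two-dimensional space, which is the annihilator of $\psi$. Hence $\lambda$ is an eigenvalue if and only if the constant $\psi_1u+\psi_2v+\psi_3w$ vanishes. In that case the eigenfunction and all its derivatives decay exponentially.

**Lemma 5.** *Let $n'=Q-n^2$ on $(-\infty,t)$, with $Q\in\Sigma$ and $|Q|\le M^2$. Suppose $n$ and $Q$ have limits at $-\infty$, and $\operatorname{Re}n(-\infty)>0$. Then $n\in\Sigma$ and $|n|^2\le M^2/\cos\Theta$.*

*Proof.* The function $\phi=\exp\int n$ decays exponentially at $-\infty$, and
$$(n|\phi|^2)'=|\phi'|^2+Q|\phi|^2. \tag{10}$$
Thus $n\in\Sigma$. It follows that $\frac12(|n|^2)'\le|n|(M^2-|n|^2\cos\Theta)$. Since $n(-\infty)^2=Q(-\infty)$, the bound follows. ∎

### 5.1. Ahead of the shock

**Lemma 6.** *For small $\varepsilon$ we have $v(0)\ne0$. With the normalisation $v(0)=1$,*
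$$|u(0)|\le C/\delta,\qquad\delta^2w(0)\to m(\Lambda).$$

*Proof.* Put $n=v'/v$ and $j=u'/u$. Both tend to $\mu_-$ at $-\infty$. With $\rho=v/u=d+\varepsilon(\lambda+cj)$, system (9) gives
$$n'=Q-n^2,\qquad Q=\frac{\lambda+cj-f}{\rho},\qquad\varepsilon cj'=\rho(n-j)-d'. \tag{11}$$

Let $(-\infty,t)$, with $t\le0$, be the maximal interval on which $uv\ne0$ and $|j|<\delta^{-5/2}$. There $\rho=d+\delta\Lambda+O(\delta^{3/2})$. Since $d\ge0$, we obtain $\operatorname{Re}\rho\ge\kappa|\rho|$, $|\rho|\ge\kappa\delta$, and
$$\delta^4Q=\frac{\Lambda}{\Lambda+d/\delta}\big(1+O(\delta^{1/2})\big). \tag{12}$$
So $Q\in\Sigma$ and $|Q|\le C\delta^{-4}$. Lemma 5 gives $n\in\Sigma$ and $|n|\le C\delta^{-2}$.

By the last equation in (11), $|j|$ decreases whenever it exceeds $C(|n|+|d'|/\delta)$. Lemma 4(i) therefore gives $|j|\le C\delta^{-7/3}$, which improves the assumed bound. Since $n$ and $j$ are bounded, $u$ and $v$ do not vanish at $t$. Hence $t=0$, and $|u(0)|=1/|\rho(0)|\le C/\delta$.

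The functions $N(y)=\delta^2n(\delta^2y)$ satisfy $N'=\delta^4Q-N^2$, so they are uniformly bounded and Lipschitz. By (12) and Lemma 4(i), every locally uniform limit satisfies $N'=q_\Lambda-N^2$ and $\operatorname{Re}N\ge0$.

For such a limit, $\phi=\exp\int_0^yN$ solves (4). By (10),
$$\int_{-\infty}^0\big(|\phi'|^2+\operatorname{Re}q_\Lambda\,|\phi|^2\big)dy\le\operatorname{Re}N(0).$$
As $q_\Lambda\in\Sigma$, this shows $\phi\in\mathcal H$, so $N(0)=m(\Lambda)$. Finally, $w(0)=n(0)-cu(0)$. ∎

### 5.2. The jump conditions

Keep the normalisation $v(0)=1$, and put $s_1=s_*+\delta^3$.

**Lemma 7.** *We have $|u(s_1)|\le C$, and*
$$v(s_1)\to1,\qquad\delta^2\big(w(s_1)-w(0)\big)\to A\Lambda^{-2}.$$

*Proof. Step 1: bounds.* Let $M=\max_{[0,s_1]}|v|\ge1$. On $[0,s_*]$ put $h=u/U'$. By (5) and (9),
$$h'=\frac vR-\Big(\frac\lambda c+\frac bR\Big)h .$$
The negative coefficient $d$ has disappeared from this equation, and $b/R>0$. Its solution is
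$$h(s)=h(0)e^{-\lambda s/c-\int_0^sb/R}+\int_0^s\frac{v(t)}{R(t)}\,e^{-\lambda(s-t)/c-\int_t^sb/R}\,dt. \tag{13}$$

By Lemmas 4(ii) and 6,
$$|h(0)|\le C\delta^{1/3}\le C\delta^{-5}s_*^2=C\delta^{-5}(\tau(s)+s)^2,$$
$$\frac1{R(t)}\le C\delta^{-8}\big(\tau(s)+(s-t)+\varepsilon\big)^2 .$$
Since $\operatorname{Re}\lambda/c\ge\kappa\delta^{-3}$, formula (13) yields
$$|h|\le CM\delta\,\big(1+\delta^{-6}\tau^2\big)\quad\text{on }[0,s_*]. \tag{14}$$
Lemma 4(ii) also gives $\tau^2U'\le C\varepsilon$, and so
$$\int_0^{s_*}\delta^{-6}\tau^2U'\,ds\le C\delta^{-2}s_*\le C\delta^{2/3}. \tag{15}$$
Hence $\int_0^{s_*}|u|\le CM\delta$ and $|u(s_*)|\le CM\delta/\varepsilon$.

For $s_*\le t\le s$, put $\Phi(s,t)=\exp\big(-\frac1{\varepsilon c}\int_t^s(d+\varepsilon\lambda)\big)$. Lemma 4(iii) gives $|\Phi(s,t)|\le Ce^{-\kappa(s-t)/\varepsilon}$. The first equation of (9) then gives
$$u(s)=\Phi(s,s_*)u(s_*)+O(M)\quad\text{on }[s_*,s_1]. \tag{16}$$
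Thus $|u(s_1)|\le CM$ and $\int_0^{s_1}|u|\le CM\delta$.

The other two equations of (9) now give, on $[0,s_1]$,
$$|w|\le CM\delta^{-2},\qquad|v-1|\le CM(\delta^{-2}s_1+\delta)\le CM\delta^{2/3}.$$
So $M\le2$ for small $\varepsilon$, and $v\to1$ uniformly on $[0,s_1]$.

*Step 2: the mass in the layer.* Fix a value in $(\alpha,\beta]$, and let $s\in(0,s_*]$ be the time at which $U$ takes it. By (7), $\tau(s)=O(\varepsilon)$. The first term in (13) is then $O(e^{-\kappa\delta^{-1/3}})$.

In the integral in (13), substitute $t=s-\delta^3\zeta$. For fixed $\zeta>0$, Lemma 4(ii) gives
$$\int_t^s b/R=O(\delta),\qquad \delta^2/R(t)\to\theta\zeta^2/c_0^2.$$
After division by $\delta$, the integrand in $\zeta$ is dominated by $C(1+\zeta^2)e^{-\kappa\zeta}$. The upper limit $s/\delta^3$ tends to infinity. Therefore
$$\frac{h(s)}\delta\to\int_0^\infty\frac{\theta\zeta^2}{c_0^2}e^{-\Lambda\zeta/c_0}\,d\zeta=\frac{2\theta c_0}{\Lambda^3}=:h_* .$$

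By (14) and (15), $|h|/\delta$ is bounded by a constant plus a function tending to zero in $L^1(dU)$. Hence
$$\frac1\delta\int_0^{s_*}u\,ds=\int_\alpha^\beta\frac h\delta\,dU\to(\beta-\alpha)h_* .$$

By Lemma 4(iii), $\varepsilon u(s_*)/\delta\to h_*U_*'(0)$, and
$$\Phi(s_*+\varepsilon\xi,s_*)\to\exp\Big(-\frac1{c_0}\int_0^\xi D(U_*)\Big)=\frac{U_*'(\xi)}{U_*'(0)} .$$
Equation (16) and dominated convergence give
$$\frac1\delta\int_{s_*}^{s_1}u\,ds\to h_*\int_0^\infty U_*'\,d\xi=(\omega-\beta)h_* .$$

Adding the two contributions and using $w'=(\lambda-f)u$, we obtain
$$\delta^2\big(w(s_1)-w(0)\big)=\frac\Lambda\delta\int_0^{s_1}u\,ds+O(\delta^3)\to\Lambda(\omega-\alpha)h_*=\frac A{\Lambda^2}.\qquad∎$$

### 5.3. Behind the shock

**Lemma 8.** *For small $\varepsilon$, $\psi_3$ does not vanish on $[s_1,\infty)$. There $\psi=\psi_3\cdot(\varepsilon cJ,\nu,1)$, with $|J|\le C\delta^{-3}$ and $|\nu|\le C\delta^{-3/2}$.*

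*Proof.* Where $\psi_3\ne0$, the adjoint of (9) reads
$$\psi_3'=-\nu\psi_3,\qquad\nu'=\nu^2-J,\qquad\varepsilon cJ'=(d+\varepsilon\lambda+\varepsilon c\nu)J-(\lambda-f+c\nu).$$
The left eigenvector at $+\infty$ is $(\varepsilon c\mu_+^2,\mu_+,1)$, so $\nu\to\mu_+$ and $J\to\mu_+^2$.

Let $(t,\infty)$, with $t\ge s_1$, be the maximal interval on which $\psi_3\ne0$ and $|\nu|<\delta^{-2}$. There
$$\varepsilon cJ'=(d+O(\delta))J-\lambda(1+O(\delta)),\qquad d\asymp1 .$$
Integrating from $+\infty$ gives $J=\lambda(J_0+O(\delta))$, where
$$J_0(s)=\frac1{\varepsilon c}\int_s^\infty\exp\Big(-\frac1{\varepsilon c}\int_s^{s'}D(U)\Big)ds'$$
is real and $J_0\asymp1$. Hence $J\in\Sigma$ and $|J|\le C\delta^{-3}$.

Lemma 5, applied to $\nu(-s)$, gives $|\nu|\le C\delta^{-3/2}$. This improves the assumed bound and prevents $\psi_3$ from vanishing at $t$. So $t=s_1$. ∎

### 5.4. Matching

Define
$$F_\varepsilon(\Lambda)=\delta^2\,(w+\nu v+\varepsilon cJu)\big|_{s=s_1}.$$
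Enlarging $K$ slightly, we see that $F_\varepsilon$ is analytic near $K$ for small $\varepsilon$. It vanishes exactly when $\delta^{-3}\Lambda$ is an eigenvalue. By Lemmas 6–8,
$$F_\varepsilon(\Lambda)=\delta^2w(s_1)+O(\delta^{1/2})\longrightarrow m(\Lambda)+A\Lambda^{-2},$$
uniformly on compact subsets of $\operatorname{Re}\Lambda>0$. Part (b) and Hurwitz's theorem prove (c). ∎

## 6. Nonlinear instability

**Proof of Theorem 1(d).** We adapt the classical instability argument for maps [5, Theorem 5.1.5], which needs no sectoriality. In this proof $\varepsilon$ is fixed and constants may depend on it.

Write $u=\bar U+\phi$, with $\bar U=U(x+ct)$. Put $p=P(\bar U+\phi)-P(\bar U)$ and $q=g(\bar U+\phi)-g(\bar U)$. Then (1) is equivalent to
$$\phi_t=-\varepsilon^{-1}p+(1-\varepsilon\partial_x^2)^{-1}(\varepsilon^{-1}p+q). \tag{17}$$
This is an ordinary differential equation in $\mathcal X$, smooth in $\phi$. So the map $\mathcal M:\phi(\cdot,0)\mapsto\phi(\cdot-c,1)$ is $C^2$ and Lipschitz on a ball $B$ about $0$.

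Its iterates are $\phi_n=u(\cdot-cn,n)-U$, and it fixes every $U(\cdot+a)-U$ in $B$. The derivative $S=\mathcal M'(0)$ has the eigenvalue $e^{\lambda_\varepsilon}$, so its spectral radius $r$ exceeds $1$. Fix $r_1\in(r,r^2)$, so that $\|S^n\|\le Cr_1^n$.

A spectral value of modulus $r$ is an approximate eigenvalue. Given $N$, take the real part of a sufficiently accurate approximate eigenvector, with suitable phase. This gives a real $\chi\in\mathcal X$ with
$$\|S^n\chi\|\le2r^n\quad(0\le n\le N+1),\qquad\|(S^{N+1}-S^N)\chi\|\ge\tfrac12(r-1)r^N .$$

Let $\phi_0=\sigma r^{-N}\chi$. If $\|\phi_i\|\le3\sigma r^{i-N}$ for all $i<n$, then
$$\|\phi_n-S^n\phi_0\|\le C\sum_{i<n}r_1^{\,n-1-i}\|\phi_i\|^2\le C\sigma^2r^{2(n-N)} .$$
For small $\sigma$, independent of $N$, this closes the induction up to $n=N+1$. It also gives
$$\|\phi_N\|\le3\sigma,\qquad\|\mathcal M\phi_N-\phi_N\|\ge\tfrac14(r-1)\sigma .$$

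Since $\mathcal M-\mathrm{id}$ is Lipschitz, $\phi_N$ is at distance at least $\kappa\sigma$ from every fixed point in $B$. For small $\sigma$ the same holds for every point outside $B$. As $\|\phi_0\|\to0$ when $N\to\infty$, this proves (d). ∎

**Proof of Theorem 2.** Take $c=c_0$ and $W=0$ in (3), so that $b=c_0U$. The point $(0,P(0))$ is a saddle of the resulting planar system. By (5), its unstable branch with $U>0$ has $U',V'>0$ throughout. The branch is global because $P$ grows linearly. Clearly $V\to\infty$, and then the first equation of (3) forces $U\to\infty$.

The proof of Lemma 4 used only the following properties of the orbit:

- $U\ge-o(1)$, and $U$ stays above $\omega$ after reaching $\omega'$;
- $b$ is bounded until $U$ reaches $\omega'$;
- $b\asymp1$ when $U\in[\alpha/2,\omega']$, and $b(0)\to b_0$.

All of these hold here, with $b_0=c_0\alpha$. In addition $f=0$, and $d$ is bounded and equal to a positive constant for large $s$. So Sections 4 and 5 apply unchanged. Since $P$ is affine near $+\infty$, (17) is still a smooth equation in $\mathcal X$, and the proof of (d) applies too. ∎

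## 7. Verification of (S)

**Proposition 9.** *Under (P) and (g), condition (S) holds if $\gamma<\omega$ and $G(\alpha)<0<G(1)$. It also holds for the example (2).*

In the setting $\alpha<\gamma<\beta$ of [1], the inequality $G(\alpha)<0$ is automatic. The condition $G(1)>0$ is necessary for (S), since $G(1)=c_0\int_0^1Z$.

*Proof.* We use the matching function of [1]. For $c\ge0$, the system $\dot u=z$, $\dot z=cz-Dg$ has saddles at $(0,0)$ and $(1,0)$. Let $z=Y_c(u)>0$ be the unstable branch of the first, and $z=Y_c^+(u)>0$ the stable branch of the second. Both depend continuously on $c$ while positive, and $Y_c$ solves $(E_c)$ for $u\le\alpha$.

Since $Dg>0$ on $[\omega,1)$, the branch $Y_c^+$ continues, positive, down to $u=\omega$. The identity $(Y_c^+)^2=2\int_u^1(Dg-cY_c^+)$ gives $Y_c^+\le Y_0^+$. Hence $(Y_c^+)'\le c+(Y_0^+)'$, and
$$Y_0^+(\omega)-c(1-\omega)\le Y_c^+(\omega)\le Y_0^+(\omega)=\sqrt{2(G(1)-G(\alpha))}. \tag{18}$$

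Let $\mathcal C$ be the set of $c\ge0$ for which $Y_c>0$ on $(0,\alpha]$. It is relatively open and, by Lemma 3, closed under increasing $c$. On $\mathcal C$ define
$$F(c)=Y_c(\alpha)+c(\omega-\alpha)-Y_c^+(\omega).$$
A positive zero of $F$ gives (S), by joining the two branches with a line of slope $c$. By (18), $F\to\infty$ as $c\to\infty$. So it suffices to find one negative value of $F$.

**The first case.** Here $G<0$ on $(0,\alpha]$, so $0\in\mathcal C$. Since $G(1)>0$,
$$F(0)=\sqrt{-2G(\alpha)}-\sqrt{2(G(1)-G(\alpha))}<0.$$

**The example (2).** On $[0,\alpha]$ we have $-2G=u^2p(u)$, where
$$p(u)=10u^4-\tfrac{152}5u^3+\tfrac{537}{16}u^2-\tfrac{95}6u+\tfrac{21}8 .$$
Evaluating polynomials at rational points gives
$$0<G(\alpha)=\max_{[0,\alpha]}G<0.0114,\qquad G(1)-G(\alpha)>0.0117 .$$

Let $p_1=p-(\frac32-4u)^2$. On $[0,\frac38]$ the function $p_1'$ is concave, with $p_1'(\frac9{40})<-0.09$ and $p_1''(\frac9{40})=0.16$. Its tangent line at $\frac9{40}$ shows that $p_1'<0$ on this interval. Since $p_1(\frac38)>0.0018$, we get $p_1>0$ there.

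Thus $Y_c\ge u(\frac32-4u)$ on $[0,\frac38]$, and $\int_0^{3/8}Y_c\ge\frac9{256}$. Because $\frac13\cdot\frac9{256}>0.0114$, equation $(E_{1/3})$ shows that $\frac13\in\mathcal C$. Also $0\notin\mathcal C$, since $G(\alpha)>0$. So $\mathcal C=(c_*,\infty)$ with $c_*<\frac13$.

As $c\downarrow c_*$, the functions $Y_c$ decrease to a solution $Y\ge0$ of $(E_{c_*})$ on $[0,\alpha]$. Since $c_*\notin\mathcal C$, this solution has a zero $u_0\in(\gamma,\alpha]$. If $u_0<\alpha$, then $(Y^2)'(u_0)=-2(Dg)(u_0)<0$, which is impossible. Hence $Y(\alpha)=0$, and (18) gives
$$\lim_{c\downarrow c_*}F(c)\le c_*(1-\alpha)-Y_0^+(\omega)<\tfrac5{36}-\sqrt{0.0234}<0.\qquad∎$$
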